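\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Homogeneous positivity and large genus asymptotics of Gaussian means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andersen, Chekhov, Norbury, and Penner expanded the genus-$g$, $s$-loop means
of the Gaussian matrix model in special times and showed that the coefficients
are positive integers. We show that the means have a nonnegative integral
expansion in terms of top degree alone. This proves the positivity conjecture
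for the numerators of the chord diagram series, for all $g$ and $s$. We then
find the large genus asymptotics of the coefficients, uniformly in their
degree and with up to $3g-3$ loops. This extends to all degrees the asymptotics
of intersection indices, which form the top degree. For one backbone, we prove
that the numerators have only real zeros, which settles a log-concavity
conjecture of Li and Reidys.
\end{abstract}

\section{Introduction}

The connected means $\langle\prod_{i=1}^s\tr H^{\ell_i}\rangle^{\rm conn}$ of
the Gaussian Unitary Ensemble count chord diagrams on $s$ backbones by genus.
For $s=1$ they obey the Harer--Zagier recursion \cite{HZ}. For general $s$
there are explicit generating series \cite{DY}, but the structure of a single
genus is hard to read from them. Andersen, Chekhov, Norbury, and Penner
\cite{ACNP1,ACNP2} expanded the genus-$g$ resolvents $W^{(g)}_s$ in products of
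the functions
\begin{equation}\label{times}
s_{k,\beta}(x)=\frac{x^\beta}{(x^2-4)^{k+3/2}},
\end{equation}
with $\beta=0,1$. The main theorem of \cite[Sec.~5]{ACNP2} states that the
coefficients $\widehat b^{(g)}_{\vec k,\vec\beta}$ of this expansion are
positive integers in an explicit admissible range. We strengthen both what it
says about their sign and what it says about their size.

The question of sign goes back to Andersen, Penner, Reidys, and Waterman
\cite{APRW}. The series counting diagrams by the number of chords has the form
$P_{g,s}(z)(1-4z)^{3-3g-5s/2}$. Positivity of the coefficients of $P_{g,1}$ and
its exact degree were observed and left open in \cite{APRW}, and many
$P_{g,s}$ were computed in \cite{ACPRS}. The positivity conjecture for
$P_{g,s}$ does not follow from that of the $\widehat b$, and it is recorded as
open in \cite[Sec.~3.3]{ACNP2}. We know of no earlier proof, even for $s=1$.
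We prove a multivariable form of it (Theorem~\ref{th:pos}): if $\beta$ is
allowed to range up to $2k+1$, then $W^{(g)}_s$ is a nonnegative integral
combination of products of degree \emph{exactly} $3g-3+s$.

The size of the coefficients is understood at the two ends of the admissible
range. In the top degree they are multiples of the intersection indices
$\langle\tau_{k_1}\cdots\tau_{k_s}\rangle_g$. Aggarwal \cite{Agg} proved the
large genus asymptotics of these indices for $s=o(\sqrt g)$, as conjectured by
Delecroix, Goujard, Zograf, and Zorich, and Guo, Yang, and Zagier \cite{GYZ}
obtained asymptotics uniform in $s$. In the bottom degree the coefficients
count one-face maps, for which there are an exact formula \cite{GS} and large
genus asymptotics \cite{Zhao}. Across all degrees, we know of the bivariate
asymptotics of the one-backbone counts \cite{EFLW} and of general upper bounds
for the topological recursion \cite{BEG}. We give one explicit formula for
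\emph{every} degree (Theorem~\ref{th:asym}). Its relative error is
$O((1+\nu)^2/g)$, where $\nu\le g$ is the number of indices with $k_i\le1$, and
the error does not otherwise depend on $s$.

Two ideas in the proof of this formula are borrowed. Reading the recursion as
a random walk in the number of loops is due to Aggarwal \cite{Agg}, and
normalizing by a quantity that depends on $g$ and $s$ through $2g-2+s$ comes
from \cite{GNYZ,GYZ}. What we add is an almost exact solution of the linear
part of the recursion in all degrees, and a majorant for which the recursion
is exactly linear.

The paper is organized as follows. In Sec.~\ref{s:TR}, we put the topological
recursion in a form suited to both problems. In Sec.~\ref{s:pos}, we prove
homogeneous positivity and the conjecture on $P_{g,s}$. In Sec.~\ref{s:asym},
we find the asymptotics of the coefficients and of the means themselves. In
Sec.~\ref{s:one}, we show that $P_{g,1}$ has only real zeros and deduce the
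conjecture of Li and Reidys \cite{LR}.

\section{The topological recursion for the Gaussian means}\label{s:TR}

Let $c_g(\ell_1,\dots,\ell_s)=\langle\prod_i\tr H^{\ell_i}\rangle^{\rm conn}_g$
be the number of connected chord diagrams of genus $g$ on $s$ labeled
backbones with $\ell_i$ chord ends on the $i$th backbone. We set
\[
W^{(g)}_s(x_1,\dots,x_s)=\sum_{\vec\ell}c_g(\vec\ell\,)\prod_{i=1}^s x_i^{-\ell_i-1},
\qquad C_{g,s}(x^{-2})=x^sW^{(g)}_s(x,\dots,x).
\]
Thus $C_{g,s}(z)$ counts diagrams by the number of chords. By Euler's formula,
it is divisible by $z^{2g+s-1}$. We write $\chi=2g-2+s$, call $(g,s)$
\emph{stable} if $\chi>0$, and put $\Delta(x)=x^2-4$.

We use the standard loop equation (see, e.g., \cite{Ey}). For stable $(g,s)$
and $S=\{x_2,\dots,x_s\}$, it reads
\begin{align}
x_1W^{(g)}_s(x_1,S)={}&W^{(g-1)}_{s+1}(x_1,x_1,S)
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}W^{(g_1)}_{|I|+1}(x_1,I)\,W^{(g_2)}_{|J|+1}(x_1,J)\notag\\
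&+\sum_{j=2}^s\frac{\partial}{\partial x_j}
\frac{W^{(g)}_{s-1}(x_1,S\setminus x_j)-W^{(g)}_{s-1}(S)}{x_1-x_j}.\label{loop}
\end{align}
The unstable means are given by
\[
x-2W^{(0)}_1(x)=\sqrt{\Delta(x)},\qquad
2W^{(0)}_2(x,y)=\frac1{(x-y)^2}\biggl(\frac{xy-4}{\sqrt{\Delta(x)\Delta(y)}}-1\biggr),
\]
and the means with $\chi=1$ are
\begin{equation}\label{init}
W^{(1)}_1=s_{1,0},\qquad
W^{(0)}_3=\frac{8+2(x_1x_2+x_1x_3+x_2x_3)}{\bigl(\Delta(x_1)\Delta(x_2)\Delta(x_3)\bigr)^{3/2}}.
\end{equation}
(The expression for $W^{(0)}_3$ printed in \cite{ACNP2} is half of this one.
Our normalization is fixed by $c_0(1,1,2)=2$.)

For a function $F$ of one variable, let $\delta F=(F(y)-F(x))/(x-y)$. We define
the \emph{coproduct} by
\[
\CP f(x,y)=-\Delta(x)^{-1/2}\,\frac{\partial}{\partial y}
\Bigl[\Delta(y)^{1/2}\,\delta\bigl(\Delta^{-1/2}f\bigr)\Bigr].
\]

\begin{lemma}\label{lm:TR}
For $\chi\ge2$, we have
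\begin{align}
W^{(g)}_s(x_1,S)={}&\sum_{j=2}^s\CP\bigl[W^{(g)}_{s-1}(\,\cdot\,,S\setminus x_j)\bigr](x_1,x_j)\notag\\
&+\Delta(x_1)^{-1/2}\Bigl[W^{(g-1)}_{s+1}(x_1,x_1,S)
+{\sum}'\,W^{(g_1)}_{|I|+1}(x_1,I)\,W^{(g_2)}_{|J|+1}(x_1,J)\Bigr],\label{TR}
\end{align}
where the prime restricts the sum in \eqref{loop} to pairs of stable factors.
\end{lemma}

\begin{proof}
Moving the terms containing $W^{(0)}_1$ to the left of \eqref{loop} produces
the factor $\sqrt{\Delta(x_1)}$. Since
$\partial_y\bigl[\sqrt{\Delta(y)}/(x-y)\bigr]=(xy-4)(x-y)^{-2}\Delta(y)^{-1/2}$,
we have
\[
2W^{(0)}_2(x,y)f(x)+\frac{\partial}{\partial y}\frac{f(x)-f(y)}{x-y}
=\sqrt{\Delta(x)}\;\CP f(x,y).
\]
This combines the terms containing $W^{(0)}_2$ with the last sum in
\eqref{loop}.
\end{proof}

We now use \eqref{times} for all integers $\beta\ge0$. The following identities
are checked directly:
\begin{gather}
s_{k,\beta+2}=s_{k-1,\beta}+4s_{k,\beta},\qquad
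\Delta^{-1/2}s_{k,\beta}\,s_{k',\beta'}=s_{k+k'+2,\beta+\beta'},\label{prod}\\
-\Delta(x)^{-1/2}\frac{\partial}{\partial y}
\frac{\Delta(y)^{1/2}\,x^\alpha y^\gamma}{\Delta(x)^{r+1}\Delta(y)^{l+1}}
=s_{r,\alpha}(x)\bigl[(2l+1-\gamma)s_{l,\gamma+1}(y)+4\gamma\,s_{l,\gamma-1}(y)\bigr].\label{der}
\end{gather}

\section{Homogeneous positivity}\label{s:pos}

We call the function $s_{k,\beta}$ \emph{allowed} if $k\ge0$ and
$0\le\beta\le2k+1$. We write $|\vec k|=\sum_ik_i$, and similarly for other
vectors.

\begin{theorem}\label{th:pos}
Every stable Gaussian mean has an expansion
\begin{equation}\label{hom}
W^{(g)}_s=\sum_{|\vec k|=3g-3+s}\ \sum_{0\le\beta_i\le2k_i+1}
a_{\vec k,\vec\beta}\prod_{i=1}^s s_{k_i,\beta_i}(x_i),
\qquad a_{\vec k,\vec\beta}\in\mathbb Z_{\ge0}.
\end{equation}
The values of $|\vec\beta|$ on its nonzero terms are exactly
$0,2,\dots,2(g+s-2)$.
\end{theorem}

The allowed functions are linearly dependent, and we do not claim that the
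expansion is unique. Setting all $x_i=z^{-1/2}$ in \eqref{hom}, we obtain
\begin{equation}\label{diag}
C_{g,s}(z)=\frac{P_{g,s}(z)}{(1-4z)^{3g-3+5s/2}},\qquad
P_{g,s}(z)=\sum a_{\vec k,\vec\beta}\,z^{3g+2s-3-|\vec\beta|/2},
\end{equation}
and hence the conjecture.

\begin{corollary}\label{cor:P}
For all stable $(g,s)$, the polynomial $P_{g,s}$ has degree $3g+2s-3$ and is
divisible by $z^{2g+s-1}$. Its coefficient of $z^n$ is a positive integer for
every $n$ with $2g+s-1\le n\le3g+2s-3$.
\end{corollary}

\begin{example}
With the two factors of each product taken at $x_1$ and $x_2$, we have
\begin{align*}
W^{(1)}_2={}&4(s_{2,2}s_{0,0}+s_{0,0}s_{2,2})+5(s_{2,1}s_{0,1}+s_{0,1}s_{2,1})+3s_{1,1}s_{1,1}\\
&+4(s_{2,0}s_{0,0}+s_{0,0}s_{2,0})+12s_{1,0}s_{1,0}.
\end{align*}
The two lines give the two terms of $P_{1,2}=21z^3+20z^4$.
\end{example}

The theorem rests on the following property of the coproduct.

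\begin{lemma}\label{lm:CP}
If $s_{k,\beta}$ is allowed, then $\CP s_{k,\beta}$ is a nonnegative integral
combination of products $s_{r,\alpha}(x)s_{l,\gamma}(y)$ of allowed functions
with $r+l=k+1$. The combination can be chosen to contain
$s_{k+1,\beta+1}(x)s_{0,1}(y)$ and $s_{k+1,\beta}(x)s_{0,0}(y)$.
\end{lemma}

\begin{proof}
Because $\beta\le2k+1$, we can write
$\Delta^{-1/2}s_{k,\beta}=x^\beta\Delta^{-k-2}=\phi_0\phi_1\cdots\phi_{k+1}$,
where each $\phi_r$ is one of $1/\Delta$, $x/\Delta$, $x^2/\Delta$, and
$\phi_{k+1}=1/\Delta$. The divided differences $\delta\phi$ of these three
functions are, respectively,
\[
\frac{x+y}{\Delta(x)\Delta(y)},\qquad
\frac{xy+4}{\Delta(x)\Delta(y)},\qquad
\frac{4(x+y)}{\Delta(x)\Delta(y)}.
\]
The Leibniz rule gives
\[
\delta(\phi_0\cdots\phi_{k+1})=\sum_{r=0}^{k+1}
(\phi_0\cdots\phi_{r-1})(x)\;\delta\phi_r\;(\phi_{r+1}\cdots\phi_{k+1})(y).
\]
The $r$th term is a nonnegative integral combination of the functions
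$x^\alpha y^\gamma\Delta(x)^{-r-1}\Delta(y)^{-l-1}$ with $l=k+1-r$,
$\alpha\le2r+1$, and $\gamma\le2l+1$. We apply \eqref{der}. Both coefficients
there are nonnegative, and the functions $s_{l,2l+2}$ and $s_{l,-1}$, which are
not allowed, occur with coefficient zero. The term $r=k+1$ contributes
$s_{k+1,\beta+1}(x)s_{0,1}(y)+4s_{k+1,\beta}(x)s_{0,0}(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pos}]
We use induction on $\chi$, starting from \eqref{init}. By Lemma~\ref{lm:CP},
the first sum in \eqref{TR} is a nonnegative integral combination of allowed
products of degree $(3g-4+s)+1$. By \eqref{prod}, the remaining terms are such
combinations of degree $(3g-5+s)+2$. This proves \eqref{hom}.

There is no cancellation in \eqref{diag}, and $C_{g,s}$ is a power series
divisible by $z^{2g+s-1}$. Hence $|\vec\beta|$ is even and at most $2(g+s-2)$.
For $s\ge2$, the two products singled out in Lemma~\ref{lm:CP} turn a value $m$
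of $|\vec\beta|$ for $W^{(g)}_{s-1}$ into the values $m+2$ and $m$. For $s=1$,
the term $W^{(g-1)}_2(x_1,x_1)$ supplies the values $0,2,\dots,2(g-1)$. So all
the stated values occur.
\end{proof}

\begin{remark}\label{rm:range}
By \eqref{prod}, we have
$s_{k,\beta+2m}=\sum_j\binom mj4^{m-j}s_{k-j,\beta}$ for $m\le k$. Reducing
every $\beta_i$ in \eqref{hom} to $0$ or $1$, we recover that the
$\widehat b^{(g)}_{\vec k,\vec\beta}$ are nonnegative integers that vanish
outside the admissible range of \cite{ACNP2},
\begin{equation}\label{range}
2g-1+\tfrac12|\vec\beta|\le|\vec k|\le3g-3+s,\qquad |\vec\beta|\ \text{even}.
\end{equation}
Theorem~\ref{th:pos} says more than this. For instance,
$b_0s_{3,0}+b_1s_{4,0}$ with $b_0,b_1>0$ has an expansion \eqref{hom} only if
$b_1\ge4b_0$.
\end{remark}

\section{The coefficients at large genus}\label{s:asym}

\subsection{The recursion for the coefficients}

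From now on $\beta\in\{0,1\}$. We replace $(k,\beta)$ by the positive integer
$\mu=2k+2-\beta$ and write $e_\mu=s_{k,\beta}=x^{-\mu-1}+\cdots$. These
functions are linearly independent. For $\mu=(\mu_1,\dots,\mu_s)$, we write
$b_g(\mu)=\widehat b^{(g)}_{\vec k,\vec\beta}$, so that
$W^{(g)}_s=\sum_\mu b_g(\mu)\prod_ie_{\mu_i}(x_i)$. We set $b_g(\mu)=0$ if
$(g,s)$ is unstable or some part is nonpositive. Let
\[
n=\tfrac12|\mu|,\qquad p=\#\{i:\mu_i\text{ is even}\}.
\]
The admissibility condition \eqref{range} becomes
\begin{equation}\label{adm}
n\in\mathbb Z,\qquad \chi+1\le n\le\tfrac12(3\chi+p).
\end{equation}
It implies $p\equiv\chi\pmod 2$.

\begin{lemma}\label{lm:rec}
Let $\chi\ge2$ and $S=\{2,\dots,s\}$. Put $\epsilon_j=0$ if $\mu_1$ and $\mu_j$
are both odd, and $\epsilon_j=1$ otherwise. Then
\begin{align}
b_g(\mu)={}&\sum_{j\in S}\Bigl[\mu_j\,b_g(\mu_1+\mu_j-2,\mu_{S\setminus j})
+4\epsilon_j(2k_j+1)\,b_g(\mu_1+\mu_j-4,\mu_{S\setminus j})\Bigr]\notag\\
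&+\biggl(\sum_{a+a'=\mu_1-2}+\;4\sum_{\substack{a+a'=\mu_1-4\\ a,a'\ \mathrm{odd}}}\biggr)
\biggl[b_{g-1}(a,a',\mu_S)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}
b_{g_1}(a,\mu_I)\,b_{g_2}(a',\mu_J)\biggr].\label{rec}
\end{align}
\end{lemma}

\begin{proof}
This is the rule of \cite[Sec.~5]{ACNP2} in our notation. Put
$D_{r,l}=\Delta(x)^{-r-1}\Delta(y)^{-l-1}$. The Leibniz rule gives
\[
\delta(\Delta^{-k-2})=\sum_{r+l=k+1}(x+y)D_{r,l},\qquad
\delta(x\Delta^{-k-2})=\sum_{r+l=k+1}(xy+4)D_{r,l}+\sum_{r+l=k}D_{r,l}.
\]
The bracket in \eqref{der} equals $(2l+1)e_{2l+1}$ for $\gamma=0$ and
$2l\,e_{2l}+4(2l+1)e_{2l+2}$ for $\gamma=1$. Therefore
\[
\CP e_m=\sum_{\mu_1+\mu_j=m+2}\mu_j\,e_{\mu_1}(x)e_{\mu_j}(y)
+4\sum_{\mu_1+\mu_j=m+4}\epsilon_j(2k_j+1)\,e_{\mu_1}(x)e_{\mu_j}(y).
\]
By \eqref{prod}, $\Delta^{-1/2}e_ae_{a'}$ equals $e_{a+a'+2}+4e_{a+a'+4}$ if
$a$ and $a'$ are both odd, and $e_{a+a'+2}$ otherwise. We now compare
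coefficients in \eqref{TR}.
\end{proof}

For one backbone we write $\kappa_h(n)=b_h(2n)$. These are the numbers
$\kappa^\star$ of Harer and Zagier. They satisfy $\kappa_1(2)=1$ and, for
$h\ge2$, the recursion \cite{ACNP1,LR}
\begin{equation}\label{kappa}
(n+1)\kappa_h(n)=(2n-1)(2n-3)\bigl[(n-1)\kappa_{h-1}(n-2)+2(2n-5)\kappa_{h-1}(n-3)\bigr].
\end{equation}
They are positive exactly for $2h\le n\le3h-1$. With $d=n-2h$, the closed
formula of \cite{LR} reads
\[
\kappa_h(n)=(2n-1)!!\,\frac{2^d}{(d+1)!}\,[y^{n+1}](\operatorname{artanh}y-y)^{d+1}.
\]

The strict positivity asserted in \cite{ACNP2} now follows by induction. For
$s\ge2$ and $\chi\ge2$, let $\mu_1\ge\mu_2$ be the two largest parts of an
admissible $\mu$. If $\mu_1\ge3$, then one of the terms with $j=2$ in
\eqref{rec} is admissible and has a positive coefficient. Otherwise
\eqref{range} forces $g=0$ and $\mu_1=\mu_2=2$, and the first of these terms is
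admissible.

\subsection{The asymptotic formula}

\begin{definition}
For $\chi\ge1$ and $p\ge0$ of the same parity, we define $L_{\chi,p}(n)$ by
\[
\sum_nL_{\chi,p}(n)w^n=
\begin{cases}
(1+4w)^{(p-1)/2}\sum_n\kappa_h(n)w^n,&\chi=2h-1,\\[3pt]
(1+4w)^{p/2}\sum_n(2n-1)\kappa_h(n)w^{n+1},&\chi=2h.
\end{cases}
\]
\end{definition}

The number $L_{\chi,p}(n)$ is positive in the range \eqref{adm} and zero
outside it. We also denote it by $L_g(\mu)$. For $s=1$, we have
$L_g(\mu)=b_g(\mu)$. Below, $K$ denotes absolute constants that may change from
line to line.

\begin{theorem}\label{th:asym}
Let $g,s\ge1$, let $\mu$ be admissible, and let
$\nu=\#\{i:k_i\le1\}=\#\{i:\mu_i\le4\}$. If $\nu\le g$, then
\[
\biggl|\frac{b_g(\mu)}{L_{\chi,p}(n)}-1\biggr|\le K\,\frac{(1+\nu)^2}{g}.
\]
\end{theorem}

The ratio therefore tends to one for all admissible coefficients when
$s=o(\sqrt g)$. It is $1+O(1/g)$ for all coefficients with every $k_i\ge2$,
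where $s$ can be as large as $3g-3$. Because each $e_\mu$ has a nonnegative
expansion at infinity, the estimate passes to the means.

\begin{corollary}
For $1\le s\le g$, uniformly in $\ell_1,\dots,\ell_s$, we have
\[
\Bigl\langle\prod_{i=1}^s\tr H^{\ell_i}\Bigr\rangle^{\rm conn}_g
=\bigl(1+O(s^2/g)\bigr)\sum_{\substack{\mu_i+2r_i=\ell_i\\ \mu_i\ge1,\ r_i\ge0}}
L_g(\mu)\prod_{i=1}^s4^{r_i}\binom{k_i+r_i+\frac12}{r_i},
\]
where the sum ranges over admissible $\mu$.
\end{corollary}

\begin{example}
For $g=2$ and $\mu=(4,6)$, $(4,8)$, $(4,10)$, recursion \eqref{rec} gives
$b_2(\mu)=156$, $1568$, $3780$. The corresponding values of $L_2(\mu)$ are
$147$, $1533$, $3780$.
\end{example}

\begin{remark}
In the top degree, \eqref{rec} is the Dijkgraaf--Verlinde--Verlinde recursion,
and
$b_g(\mu)=2^{4g+s+p-3}\prod_i(2k_i+1)!!\,\langle\tau_{k_1}\cdots\tau_{k_s}\rangle_g$.
There Theorem~\ref{th:asym} gives Aggarwal's theorem and, by the dilaton
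equation, \cite[Theorem~1]{GYZ}. We claim nothing new in this degree, for which
\cite{GYZ} also treats arbitrarily many $k_i=0$.

The example that limits Aggarwal's range shows that our condition
$\nu=o(\sqrt g)$ is sharp as well. Let $\mu$ consist of $2t$ parts equal to $2$
and one part equal to $6g+4t-2$. Then \eqref{rec} and \eqref{kappa} give
\[
\frac{b_g(\mu)}{L_g(\mu)}=\prod_{i=1}^t\frac{6g+6i}{6g+4t-3+2i},
\]
which tends to $e^{-\lambda^2/3}$ when $t\sim\lambda\sqrt g$.
\end{remark}

We first show that $L$ almost satisfies a linear recursion. For $\chi\ge3$ and
$(\chi,p,n)$ satisfying \eqref{adm}, we put
\[
X=L_{\chi-1,p+1}(n-1),\qquad Y=L_{\chi-1,p-1}(n-1),\qquad Z=L_{\chi-1,p-1}(n-2),
\]
with $Y=X$ and $Z=0$ if $p=0$. By the definition of $L$, we have $X=Y+4Z>0$.

\begin{lemma}\label{lm:L}
Let $L=L_{\chi,p}(n)$ and $\widetilde L=(2n-3)X-4pZ$. Then
\[
(1-K\chi^{-2})L\le\widetilde L\le L,\qquad \widetilde L\ge(\chi-2)X.
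\]
\end{lemma}

\begin{proof}
The last inequality follows from $4Z\le X$, $p\le n$, and $n\ge\chi+1$. For the
others, write $\sum_nL_{\chi,p}(n)w^n=(1+4w)^{p/2}f_\chi(w)$ and
$\theta=w\,d/dw$. The generating function of $\widetilde L$ is
\begin{multline*}
(2\theta-3)\bigl[w(1+4w)^{(p+1)/2}f_{\chi-1}\bigr]-4pw^2(1+4w)^{(p-1)/2}f_{\chi-1}\\
=(1+4w)^{p/2}(2\theta-3)\bigl[w\sqrt{1+4w}\,f_{\chi-1}\bigr].
\end{multline*}
For even $\chi$, this is exactly the generating function of $L$. For
$\chi=2h-1$, it equals $(1+4w)^{(p-1)/2}\sum_m\widetilde\kappa_h(m)w^m$, where,
with $u=2m-3$,
\[
\widetilde\kappa_h(m)=u(u-2)\kappa_{h-1}(m-2)+4(u-1)(u-4)\kappa_{h-1}(m-3).
\]
The ratios of these two coefficients to the corresponding coefficients of
$\kappa_h(m)$ in \eqref{kappa} are
\[
1-\frac{12}{(u+1)(u+2)}\qquad\text{and}\qquad 1-\frac{17u-20}{u^3-4u}.
\]
Only $m\ge2h$ contributes, so $u\ge2\chi-1\ge5$. Hence
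$(1-K\chi^{-2})\kappa_h(m)\le\widetilde\kappa_h(m)\le\kappa_h(m)$.
Multiplication by the polynomial $(1+4w)^{(p-1)/2}$ preserves these
inequalities.
\end{proof}

\subsection{Removing the quadratic terms}

A \emph{state} is a pair $(g,\mu)$ with $g\ge1$ and $\mu$ admissible, always
ordered so that $\mu_1$ is a smallest part. For a state with $s\ge2$, we
consider three kinds of \emph{moves} $(g,\mu)\to(g',\mu')$, each carrying a
coefficient.
\begin{itemize}
\item A \emph{merger} is a term in the first line of \eqref{rec} whose new part
is positive. It sends $(g,s)$ to $(g,s-1)$.
\item A \emph{splitting} is a term $b_{g-1}(a,a',\mu_S)$ of \eqref{rec} with
$a,a'\ge1$. It sends $(g,s)$ to $(g-1,s+1)$ and requires $\mu_1\ge4$.
\item If $\mu_1=4$, the \emph{deletion} sends $(g,\mu)$ to $(g,\mu_S)$. Its
coefficient is $1$.
\end{itemize}
Every move lowers $\chi$ by one. Dropping the quadratic terms in \eqref{rec}
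bounds $b_g(\mu)$ from below by the sum over mergers and splittings. For a
bound from above, we introduce
\[
b^\bullet_g(\mu)=\sum\prod_\alpha b_{g_\alpha}(\mu_{I_\alpha}).
\]
The sum ranges over the partitions of $\{1,\dots,s\}$ into nonempty blocks
$I_\alpha$ and over \emph{positive} genera $g_\alpha$ with
$\sum_\alpha(g_\alpha-1)=g-1$. For $g\ge1$, we have $b^\bullet_g\ge b_g$, with
equality if $s=1$. The quantities $\chi$, $p$, and $n$ are additive over the
blocks, so $b^\bullet_g(\mu)=0$ unless $\mu$ is admissible.

\begin{lemma}\label{lm:lin}
For a state with $s\ge2$, the number $b^\bullet_g(\mu)$ is the sum, over all
moves of the three kinds, of the coefficient of the move times
$b^\bullet_{g'}(\mu')$. No move leads to an admissible $\mu'$ of genus zero.
\end{lemma}

\begin{proof}
By \eqref{range}, an admissible index of genus zero has at least three parts
with $k_i=0$. If $\mu_1$ can be split, then all parts of $\mu$ are at least
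$4$, so only the new parts $a$ and $a'$ can have $k=0$. This proves the last
claim.

In each product in $b^\bullet_g(\mu)$, consider the factor containing $\mu_1$.
If it is $b_1(\mu_1)$, it equals $1$ for $\mu_1=4$ and $0$ otherwise. These
products give the deletion. In all other products we expand this factor by
\eqref{rec}. The first line gives every product in $b^\bullet_g(\mu')$ exactly
once for each merger. In the second line, all terms with a factor of genus zero
vanish by the previous paragraph. The remaining linear terms give the products
in $b^\bullet_{g-1}(a,a',\mu_S)$ in which $a$ and $a'$ lie in the same block.
The remaining quadratic terms give those in which they lie in different blocks.
\end{proof}

The \emph{weight} of a move is its coefficient times $L_{g'}(\mu')$, so a move
of positive weight leads to a state. We define two random walks on the states
by choosing a move with probability proportional to its weight. The
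\emph{lower walk} uses mergers and splittings, and the \emph{upper walk} uses
all three kinds. Let $T$ be the total weight of the moves used. We put
\[
\omega=T/L_g(\mu),\qquad \rho=\sum_{i=1}^s\max(2-k_i,0),
\]
and let $\rho'$ be the value of $\rho$ after one step.

\begin{lemma}\label{lm:walk}
For both walks, at every state with $s\ge2$ and $\chi\ge3$, we have $T>0$ and
\begin{itemize}
\item[\rm(i)] $|\omega-1|\le K(\rho/\chi+1/\chi^2)$ and $\omega\le1+K/\chi$;
\item[\rm(ii)] the probability of a splitting is at most $1/s$;
\item[\rm(iii)] $\EE(\rho'^2-\rho^2)\le-\rho+K(\rho+1)/\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta_i=1$ if $\mu_i$ is even, and $\eta_i=0$ otherwise. If $\mu_j\ge3$,
the mergers with $\mu_j$ weigh $\mu_jX$ when $\mu_1$ and $\mu_j$ are both odd,
and $\mu_jY+4(\mu_j-\eta_j)Z$ otherwise. In both cases their weight is
\begin{equation}\label{wm}
\mu_jX-4\eta_jZ\ \ge\ (\mu_j-1)X.
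\end{equation}
Since $g\ge1$, the largest part is at least $3$ by \eqref{range}, and so $T>0$.
If $\mu_j\le2$, some mergers may be absent. Their weight then lies between $0$
and the left-hand side of \eqref{wm}, which is at most $2X$.

For odd $\mu_1\ge3$, the splittings weigh $(\mu_1-3)X$. For even $\mu_1\ge4$,
they weigh $(\frac{\mu_1}2-2)X+(\frac{\mu_1}2-1)Y+4(\frac{\mu_1}2-2)Z$. In both
cases their weight is
\begin{equation}\label{ws}
(\mu_1-3)X-4\eta_1Z.
\end{equation}
For $\mu_1\le2$, there are no splittings, and \eqref{ws} lies in $[-2X,0]$.
Finally, the deletion weighs $Z$.

Expression \eqref{ws} and the left-hand sides of \eqref{wm} for
$j=2,\dots,s$ add up to $\widetilde L$. Consequently
\[
\widetilde L-2\rho X\le T\le\widetilde L+2X\min(\rho,1),
\]
and (i) follows from Lemma~\ref{lm:L}.

If splittings are possible, then every $\mu_j\ge\mu_1\ge4$. The mergers then
weigh at least $(s-1)(\mu_1-1)X$ and the splittings at most $(\mu_1-1)X$. This
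gives (ii).

In the same case, $T\ge\widetilde L\ge(\chi-2)X$. At most twelve splittings
create a part not exceeding $4$, and each weighs at most $X$. So such a
splitting has probability at most $12/(\chi-2)$, and it increases $\rho$ by at
most $4$. A merger creates a part with $k\ge k_1+k_j-1$. If $\rho=0$, every
other move therefore keeps $\rho=0$. If $\rho>0$, then $k_1\le1$, and every
other move is a merger or the deletion. It lowers $\rho$ by at least one, and
hence lowers $\rho^2$ by at least $\rho$. This gives (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{th:asym}}

Put $R=b_g(\mu)/L_g(\mu)$ and $R^\bullet=b^\bullet_g(\mu)/L_g(\mu)$. Then
$0\le R\le R^\bullet$, and $R=R^\bullet=1$ when $s=1$. Denoting the values
after one step by primes, we obtain from \eqref{rec} and Lemma~\ref{lm:lin}
that
\begin{equation}\label{step}
R\ge\omega\,\EE R'\quad\text{for the lower walk},\qquad
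R^\bullet=\omega\,\EE R^{\bullet\prime}\quad\text{for the upper walk}.
\end{equation}
There are finitely many states with a given $\chi$, and $\omega\le1+K/\chi$.
Induction on $\chi$ thus gives the rough bound
\begin{equation}\label{rough}
R^\bullet\le K\chi^K\qquad\text{for all states.}
\end{equation}

We start either walk at a state of genus $G$ with $\nu\le G$, and index its
data by the time $t$. We have $\rho_0\le2\nu$ and
$2s_0-\rho_0\le|\vec k|\le3G-3+s_0$, so $s_0\le5G$ and $\chi_0\le7G$. Only
finitely many starting states have bounded $G$, and we may assume that $G$ is
large. We stop at the first time $\tau$ at which $s_\tau=1$ or $g_\tau\le G/2$.
Then $\tau\le7G$, and $\chi_t>G$ for $t<\tau$.

We first show that the walk almost always stops at one backbone. Let
$\varphi(1)=1$ and $\varphi(s)=s+1$ for $s\ge2$. If the probability of a
splitting is $\pi\le1/s$, then
\[
(1-\pi)\varphi(s-1)+1.1\,\pi\,\varphi(s+1)\le\varphi(s).
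\]
Indeed, the left-hand side is at most $2.7$ for $s=2$ and at most
$s+0.1+2.2/s$ for $s\ge3$. So $\varphi(s_t)\,1.1^{\,G-g_t}$ is a
supermartingale up to time $\tau$, and
\begin{equation}\label{tail}
\PP(s_\tau>1)\le(5G+1)\,1.1^{-G/2}.
\end{equation}

We next estimate $\Omega=\prod_{t<\tau}\omega_t$. For large $G$,
Lemma~\ref{lm:walk}(iii) bounds the conditional mean of
$\rho_{t+1}^2-\rho_t^2$ by $-\rho_t/2+K/G$. Summing over $t<\tau$, we obtain
$\EE\sum_{t<\tau}\rho_t\le2\rho_0^2+K$. All partial products of $\Omega$ are at
most $(1+K/G)^{7G}$ and hence are bounded. By telescoping and
Lemma~\ref{lm:walk}(i),
\begin{equation}\label{Omega}
\EE|\Omega-1|\le K\,\EE\sum_{t<\tau}\Bigl(\frac{\rho_t}G+\frac1{G^2}\Bigr)
\le K\frac{(1+\nu)^2}{G}.
\end{equation}

Iterating \eqref{step} up to time $\tau$ and using \eqref{rough}, we find that
\begin{align*}
R&\ge1-\EE|\Omega-1|-K\,\PP(s_\tau>1)&&\text{from the lower walk},\\
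R\le R^\bullet&\le1+\EE|\Omega-1|+KG^K\,\PP(s_\tau>1)&&\text{from the upper walk}.
\end{align*}
The theorem follows from \eqref{tail} and \eqref{Omega}.\qed

\section{The one-backbone case}\label{s:one}

For $s=1$, Corollary~\ref{cor:P} can be sharpened. We have
\begin{equation}\label{C1}
C_{g,1}(z)=\frac{P_{g,1}(z)}{(1-4z)^{3g-1/2}}
=\sum_{j=2g}^{3g-1}\frac{\kappa_g(j)\,z^j}{(1-4z)^{j+1/2}}.
\end{equation}

\begin{theorem}\label{th:real}
For every $g\ge1$, the $g-1$ zeros of $z^{-2g}P_{g,1}(z)$ are real, negative,
and simple.
\end{theorem}

We locate the zeros of a Mellin transform of $C_{g,1}(-t)$ and then use the
classical fact that this transform diminishes variation. Harer and Zagier
\cite{HZ} proved that $c_g(2n)=\frac1{n+1}\binom{2n}{n}Q_g(n)$, where $Q_g$ is
the polynomial
\begin{equation}\label{Q}
Q_g(n)=n(n-1)\cdots(n-2g+1)\,[t^{2g}]\Bigl(\frac{t/2}{\tanh(t/2)}\Bigr)^{n+1}.
\end{equation}
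Their recursion is the polynomial identity
\begin{equation}\label{HZ}
Q_g(n)-Q_g(n-1)=\tfrac14n(n-1)\,Q_{g-1}(n-2).
\end{equation}
Extracting coefficients in \eqref{C1}, we obtain
\[
Q_g(n)=(n+1)n\cdots(n-2g+1)\,r_g(n),\qquad
r_g(n)=\sum_{j=2g}^{3g-1}\kappa_g(j)\frac{j!}{(2j)!}\prod_{i=2g}^{j-1}(n-i).
\]

\begin{lemma}\label{lm:zeros}
The polynomial $r_g$ has $g-1$ distinct zeros in the interval $(0,2g-1)$.
\end{lemma}

\begin{proof}
For a finite real sequence $a$, let $V(a)$ be the largest $v$ for which there
are indices $i_0<\dots<i_v$ such that the numbers $(-1)^ja_{i_j}$ are all
nonnegative or all nonpositive. The numbers $(-1)^j(a_{i_j}-a_{i_{j-1}})$ then
have the same weak sign. Hence $V(a)$ exceeds the value of $V$ on the sequence
of successive differences of $a$ by at most one.

We claim that $V\bigl(Q_g'(0),\dots,Q_g'(2g-1)\bigr)\le g$. This is trivial for
$g=1$. For $g\ge2$, the polynomial $Q_{g-1}$ vanishes at $-1,0,\dots,2g-3$, so
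differentiating \eqref{HZ} gives
\[
Q_g'(n)-Q_g'(n-1)=\tfrac14n(n-1)\,Q_{g-1}'(n-2),\qquad n=1,\dots,2g-1.
\]
The cases $n\ge2$ and the induction hypothesis give
$V\bigl(Q_g'(1),\dots,Q_g'(2g-1)\bigr)\le g$. The case $n=1$ and \eqref{Q} give
$Q_g'(1)=Q_g'(0)=-B_{2g}/(2g)$, where $B_{2g}\ne0$ is a Bernoulli number.
Repeating a nonzero first entry does not change $V$, and the claim follows.

For $n=0,\dots,2g-1$, we have
$Q_g'(n)=(-1)^{n+1}(n+1)!\,(2g-1-n)!\,r_g(n)$. Suppose that the sequence
$r_g(0),\dots,r_g(2g-1)$ has $v$ sign changes, zeros being ignored. We assign
signs to its zeros without creating new changes. After multiplication by
$(-1)^n$, these signs change $2g-1-v$ times. By the claim, $2g-1-v\le g$, so
$v\ge g-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:real}]
For real $n$ with $-\frac12<n<2g$, termwise integration of \eqref{C1} by the
beta integral gives
\[
\int_0^\infty t^{-n}\,C_{g,1}(-t)\,\frac{dt}t
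=\frac{4^n}{\sqrt\pi}\,\Gamma\bigl(n+\tfrac12\bigr)\,\Gamma(2g-n)\,r_g(n).
\]
Suppose that $C_{g,1}(-t)$ changes sign at only $v\le g-2$ points of
$(0,\infty)$. By Lemma~\ref{lm:zeros}, the integral vanishes at $v+1$ distinct
values $n_0,\dots,n_v$. Choose a nonzero linear combination $\psi(t)$ of the
$t^{-n_i}$ that vanishes at those $v$ points. By Descartes' rule for real
exponents, these zeros of $\psi$ are simple and it has no other positive zeros.
Thus $\psi(t)C_{g,1}(-t)$ does not change sign, although its integral against
$dt/t$ is zero. This is a contradiction. So $z^{-2g}P_{g,1}(z)$, which has
degree $g-1$, changes sign $g-1$ times on the negative axis.
\end{proof}

The numbers $\mathsf s_g(m)$ of one-backbone shapes of genus $g$ with $m$ edges
are given by \cite{HR,LR}
\[
\sum_m\mathsf s_g(m)z^m=\sum_j\kappa_g(j)\,z^j(1+z)^j.
\]
A sequence is \emph{infinitely log-concave} if all its iterates under
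$(a_j)\mapsto(a_j^2-a_{j-1}a_{j+1})$ are nonnegative. Li and Reidys \cite{LR}
proved that $(\kappa_g(j))_j$ is log-concave and conjectured the following
statement.

\begin{corollary}
For every $g\ge1$, the sequences $(\kappa_g(j))_j$ and $(\mathsf s_g(m))_m$ are
infinitely log-concave.
\end{corollary}

\begin{proof}
The substitution $w=z/(1-4z)$ maps the negative axis onto $(-\frac14,0)$. By
\eqref{C1} and Theorem~\ref{th:real}, all zeros of $\sum_j\kappa_g(j)w^j$ lie
in $(-\frac14,0]$. For such $w$, both solutions of $z(1+z)=w$ lie in $[-1,0]$.
Both generating polynomials therefore have only real nonpositive zeros.
Br\"and\'en \cite{Br} proved that if $\sum a_jz^j$ has nonnegative coefficients
and only real zeros, then so does $\sum(a_j^2-a_{j-1}a_{j+1})z^j$. We iterate
this theorem.
\end{proof}

\subsection*{Conclusion}

The positivity of the Gaussian recursion controls both the numerators $P_{g,s}$
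and the size of the coefficients in every degree. Three questions remain. We
have no combinatorial interpretation of the coefficients in \eqref{hom}. Below
the top degree, we have not found the correction to Theorem~\ref{th:asym} for
$\nu$ of order $\sqrt g$ or larger. Finally, the polynomials $P_{0,4}$,
$P_{1,3}$, and $P_{2,2}$ listed in \cite{ACPRS} have only real zeros, but our
proof of Theorem~\ref{th:real} uses the Harer--Zagier recursion and does not
extend to several backbones.

\end{document}
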